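# Angular Momentum of Light without Loss: Exact Preparation of Multidimensional Photon States with Three Phase Plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that three phase-only plates, separated by any lengths of free space, can convert a Gaussian beam exactly and without loss into a state with any prescribed amplitudes and phases of orbital angular momentum. The dimension of the state may be finite or infinite, and the winding numbers may have both signs. Three plates also connect any two such states. We further prove that the number three is optimal: two plates, with any lenses, cannot turn a Gaussian beam into any finite superposition of Laguerre-Gauss modes other than the fundamental mode. The results hold for paraxial light and plates of unlimited resolution.

---

The transverse profile of a light beam determines its orbital angular momentum. A Laguerre-Gauss (LG) mode with winding number $m$ carries $m\hbar$ per photon [1], and since $m$ can be any integer, one photon can hold a quantum state of any dimension. Such states can be entangled [2] and have become a standard resource of quantum photonics [3]. Sources, however, usually deliver a Gaussian mode, and any light discarded in reshaping it makes the preparation probabilistic. It is thus natural to ask which states can be prepared with certainty, and with how many optical elements.

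Molina-Terriza, Torres and Torner showed that a Gaussian beam hosting $N$ vortices, a *vortex-pancake*, is a superposition of at most $N+1$ LG modes whose weights can be tuned or suppressed by moving the vortices [4]. They solved the inverse problem for $N\le 2$. Arbitrary superpositions can now be carved out of a beam by a single hologram, at the price of loss [5]. The recent scheme of Sheng and co-workers reaches 128 dimensions by sending the surplus light into other modes, with a calculated efficiency of 51% in its four-dimensional example [6]. Two phase plates can shape both amplitude and phase [7,8], but in general only approximately, with an accuracy limited by the uncertainty principle [9]. Long cascades of plates realize general mode transformations [10], and $6d+1$ masks interleaved with discrete Fourier transforms are known to suffice for $d$ discrete channels [11]. Closest to the present work, Hiekkamäki, Prabhakar and Fickler proposed and tested a three-plate converter as a device that is lossless in principle. They found numerically a 99.9% overlap for every mode they examined [12]. To our knowledge, it has not been proved that any fixed number of plates reaches all superpositions exactly.

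In this Letter we prove that three plates do so, whatever the dimension of the state and the spacing of the plates. We also prove that two plates fail for every nontrivial finite superposition, even if their geometry is chosen freely. The minimum number of plates for exact, lossless preparation is therefore three for each such state, and in particular for each vortex-pancake.

We consider scalar, monochromatic, paraxial fields $u(x)$, with $x=(x_1,x_2)$ and power $\|u\|^2=\int|u|^2\,d^2x$. The unitary Fourier transform of $u$ is $\hat u(k)$, and fields that differ on a set of zero area are identified. Let $u_{mp}$ be the normalized LG modes of waist $w_0$, and let $\zeta=\sqrt2\,(x_1+ix_2)/w_0$. Any amplitudes $c_m$ with $\sum|c_m|^2=1$ define a state

$$
u=\sum_{m=-\infty}^{\infty}c_m u_{m0}
=u_{00}\left[\sum_{m\ge0}\frac{c_m\zeta^m}{\sqrt{m!}}+\sum_{m>0}\frac{c_{-m}\bar\zeta^{\,m}}{\sqrt{m!}}\right], \tag{1}
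$$

whose angular momentum weights are $P_m=|c_m|^2$. When only $m=0,\dots,N$ occur, the bracket is a polynomial in $\zeta$ and its roots are the positions of the vortices. This is the known stellar representation [13], and it answers the inverse problem of Ref. [4] for all $N$. It tells us which field is needed, but not whether that field can be made without losing photons.

The lossless elements that we allow are phase plates and first-order systems. A *phase plate* multiplies the field by a measurable function $t(x)$ with $|t|=1$. A *first-order system* is any combination of free space and spherical or cylindrical lenses. Up to a constant phase, its action factorizes as [14]

$$
U=C'S'{\cal F}_\nu\,S\,C. \tag{2}
$$

Here $C,C'$ multiply by quadratic phases, $S,S'$ are power-preserving linear changes of coordinates, and ${\cal F}_\nu$ is the Fourier transform in $\nu=0$, 1 or 2 coordinates. We call the system *nondegenerate* if $\nu=2$. By the Fresnel formula, free space of any nonzero length is nondegenerate. The *fidelity* of a device is the squared modulus of the overlap between its output and the normalized target, for unit input power. No post-selection is made, so unit fidelity means that there is neither loss nor cross-talk.

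We begin with two plates. *Let the target be a finite superposition of the modes $u_{mp}$ that is not a multiple of $u_{00}$. Then two phase plates, with any first-order systems before, between and after them, cannot convert a Gaussian beam into the target. If those systems are fixed and the middle one is nondegenerate, the fidelity is bounded by a constant smaller than one, however fine the plates are.*

The proof uses analytic continuation of the intensity, a familiar tool in the Pauli problem [15]. By a Gaussian we mean a square-integrable exponential of a complex quadratic polynomial. Each factor in (2) maps a polynomial times a Gaussian to a field of the same form, with the same degree. We propagate the input forward to the first plate and the target backward to the second, and apply (2) to the middle system. An exact conversion would then give a field $f$ with

$$
|f|=G_1,\qquad |{\cal F}_\nu f|=|Q|\,G_2, \tag{3}
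$$

where $G_1,G_2$ are positive Gaussians and $Q$ is a nonconstant polynomial.

Write $x=(x',x'')$, where $x'$ holds the $\nu$ transformed coordinates, and let $\phi=f(\cdot\,,x'')$. For almost every $x''$, Eq. (3) gives $|\phi|=e^{q}$, with $q$ a real quadratic polynomial, and $|\hat\phi(k)|\le Ke^{-c|k|^2}$ for some $K,c>0$. By Fourier inversion, $\phi$ extends to an entire function of $\xi\in\mathbb C^\nu$ bounded by $K'e^{K'|\xi|^2}$. The identity

$$
\phi(\xi)\,\overline{\phi(\bar\xi)}=e^{2q(\xi)} \tag{4}
$$

holds for real $\xi$, hence for all $\xi$, so $\phi$ has no complex zeros. Hadamard's factorization theorem, applied on each complex line, shows that $\log\phi$ is a polynomial of degree at most two. Thus $\phi$ and $\hat\phi$ are Gaussians.

By (3), the polynomial $|Q|^2$ is then, as a function of $x'$, the exponential of a quadratic. Such a polynomial has no complex zeros and must be constant. Hence $|Q|^2$ depends on $x''$ only, which is also trivially true for $\nu=0$. Parseval's identity in $x'$ now gives $|Q|^2=\int G_1^2\,dx'/\int G_2^2\,dx'$. This is again the exponential of a quadratic, so $|Q|^2$ is constant. That is a contradiction, since its degree is twice that of $Q$.

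Suppose next that $\nu=2$ and that the fidelity tends to one in a fixed layout. There are then normalized fields $f_j$ with $|f_j|=G_1$ and $|\hat f_j|\to|Q|G_2$ in norm. Their power outside a large disc is uniformly small, both in $x$ and in $k$. A bounded sequence with this property has a subsequence that converges in norm [16]. Its limit would satisfy (3), which is impossible. This completes the proof.

We now turn to the main result, that a third plate removes the obstruction. Call a field *admissible* if its modulus is continuous and positive outside a closed set that can be covered by countably many $C^1$ arcs. Vortices, nodal lines and dark rings are thus allowed.

*Let $u_{\rm in}$ and $u_{\rm out}$ be admissible fields of unit power, and let $U_1,U_2$ be any nondegenerate first-order systems. Then there are phase plates $t_1,t_2,t_3$ such that*

$$
t_3\,U_2\,t_2\,U_1\,t_1\,u_{\rm in}=u_{\rm out}. \tag{5}
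$$

Every nonzero real-analytic field is admissible. Indeed, at each of its zeros some derivative $g$ of $|u|^2$ vanishes with $\nabla g\ne0$, and each of the countably many sets $\{g=0,\ \nabla g\neq0\}$ is a countable union of arcs. The result therefore covers all finite superpositions of the $u_{mp}$, as well as the pancakes and necklaces of Ref. [4]. It covers all the states (1), since both series have infinite radius of convergence. It also covers any field confined to a finite aperture, provided some free space is left between that aperture and the nearest plate, because the propagated field is analytic.

To prove (5), it suffices to find fields $v_1,v_2$ with $|v_1|=|u_{\rm in}|$, $|v_2|=|u_{\rm out}|$ and $|U_1v_1|=|U_2^{-1}v_2|$. The plates are then

$$
t_1=\frac{v_1}{u_{\rm in}},\qquad t_2=\frac{U_2^{-1}v_2}{U_1v_1},\qquad t_3=\frac{u_{\rm out}}{v_2}, \tag{6}
$$

with the value 1 wherever a denominator vanishes. Apply (2) to $U_1$ and $U_2^{-1}$. The factors $C'$ do not affect moduli, and the factors $C$ can be absorbed into $v_1,v_2$. The linear changes can be moved through the Fourier transform, and then only replace $|u_{\rm in}|,|u_{\rm out}|$ by rescaled copies $a_+,a_-$, which are again admissible and of unit power. We must therefore construct two fields with

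$$
|f^+|=a_+,\qquad |f^-|=a_-,\qquad |\hat f^+|=|\hat f^-|. \tag{7}
$$

Let $Z$ be the union of the exceptional sets of $a_+$ and $a_-$. It is closed and has zero area, and we denote its complement by $\Omega$. A *test function* will mean a smooth function of compact support, and $\sigma,\tau$ will denote signs.

The plan is to keep the last condition in (7) exact at every step, while filling the profiles $a_\pm$ with one wave packet at a time. Take displacements $s_j\in\mathbb R^2$ for $j\ge-2$, and numbers $\epsilon_j>0$ for $j\ge1$. With $D=-i\,\partial/\partial x_1$, define

$$
(L_n^\sigma g)(x)=\sum_{j=-2}^{0}g(x+\sigma s_j)+\sum_{j=1}^{n}\epsilon_j\,(D^jg)(x+\sigma s_j). \tag{8}
$$

The operator $L_n^+$ multiplies $\hat g$ by

$$
V_n(k)=\sum_{j=-2}^{0}e^{ik\cdot s_j}+\sum_{j=1}^n\epsilon_jk_1^{\,j}e^{ik\cdot s_j}, \tag{9}
$$

and $L_n^-$ multiplies it by $\overline{V_n(k)}$. Hence *$L_n^+g$ and $L_n^-g$ have the same Fourier modulus for every test function $g$*.

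Conjugating one factor in this way is the classical source of ambiguity in phase retrieval [17]. Saturating a pointwise constraint with ever faster oscillations is the idea of convex integration [18]. The form (9) lets us combine the two. For small $\epsilon_n$, its last term hardly disturbs the fields already built. At high enough spatial frequency the same term dominates, and it places two copies of a new packet at any chosen separation $2s_n$. The three terms with $j\le0$ serve to keep both fields dark near $Z$.

We first choose the displacements so that two properties hold:

(a) Every nonempty open set contains $s_j$ for infinitely many $j$.

(b) For every $x\in Z$ and every $\sigma$ there is an $l\in\{-2,-1,0\}$ such that $x+\sigma s_l-\tau s_j\notin Z$ for all $(\tau,j)\ne(\sigma,l)$.

Independent standard normal vectors $s_j$ have both properties with probability one. This is clear for (a). For (b), note that

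$$
\Delta=\{(y-x,\;y'-x):\ x,y,y'\in Z\}\subset\mathbb R^4 \tag{10}
$$

has zero volume, being covered by countably many $C^1$ images of a three-dimensional cube. Regard each $\sigma s_l-\tau s_j$, with $(\tau,j)\ne(\sigma,l)$, as a linear form in the displacements. It contains $s_l$ with a nonzero coefficient, and at most one other displacement. Two such forms that are not proportional have a joint probability density in $\mathbb R^4$. Almost surely, therefore, none of these countably many pairs falls in $\Delta$.

If (b) failed at some $x\in Z$, there would be three forms, one for each $l$, whose values carry $x$ into $Z$. They cannot all be proportional, since each would then contain three displacements. Two of them would thus be a nonproportional pair in $\Delta$, which has been excluded. From now on we fix a sequence satisfying (a) and (b).

Property (b) allows stray light near $Z$ to be cancelled in both fields at once. *Given $n$ and test functions $e^+,e^-$, there is a test function $h$ such that both $e^\sigma-L_n^\sigma h$ vanish outside a compact subset of $\Omega$. Neither $h$ nor that subset depends on the $\epsilon_j$.*

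To see this, take $x\in Z$ and a sign $\sigma$, and choose $l$ by (b). Since $Z$ is closed, there is an open disc $B$ around $x$ with

$$
B+\sigma s_l-\tau s_j\subset\Omega\qquad\text{for all }(\tau,j)\ne(\sigma,l),\quad j\le n. \tag{11}
$$

A partition of unity splits $e^\sigma$ into a test function supported in $\Omega$ and finitely many test functions $e$, each supported in one such disc. For each piece, let $h_e(y)=e(y-\sigma s_l)$. Term $l$ of $L_n^\sigma h_e$ equals $e$. By (11), every other term of $L_n^+h_e$ and $L_n^-h_e$ has compact support in $\Omega$. The sum of the $h_e$ over all pieces and both signs is the required $h$.

We now construct the numbers $\epsilon_n$ and test functions $g_n$ so that the fields $f_n^\sigma=L_n^\sigma g_n$ obey

$$
{\rm supp}\,f_n^\sigma\subset\Omega,\qquad R_n^\sigma\equiv a_\sigma-|f_n^\sigma|>0\ \text{ on }\Omega. \tag{12}
$$

Here $R_n^\sigma$ is the amplitude that remains to be filled. It is continuous on $\Omega$, so it has a positive lower bound on each compact subset of $\Omega$. We start from $g_0=0$. Suppose that step $n-1$ is complete, and put

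$$
M_n(x)=\min\{R_{n-1}^+(x-s_n),\;R_{n-1}^-(x+s_n)\}. \tag{13}
$$

Let $\Omega_n$ be the intersection of the sets $\Omega+\tau s_j$ over both signs and all $j\le n$. It is open, and its complement has zero area. On $\Omega_n$ the function $M_n$ is continuous, positive and square-integrable. By cutting off and smoothing $M_n/3$, we obtain a test function $\chi_n$ supported in $\Omega_n$ with

$$
0\le\chi_n\le M_n/2,\qquad \|\chi_n\|\ge\|M_n\|/4. \tag{14}
$$

Let $h$ be the cancelling function found above for $e^\sigma(x)=(D^ng_{n-1})(x+\sigma s_n)$, and set

$$
g_n=g_{n-1}-\epsilon_nh+\frac{b_n}{\epsilon_n\kappa_n^{\,n}},\qquad b_n(x)=e^{i\kappa_nx_1}\chi_n(x). \tag{15}
$$

Writing $b_n^\sigma(x)=b_n(x+\sigma s_n)$, we get from (8)

$$
f_n^\sigma=f_{n-1}^\sigma+b_n^\sigma+\eta_n^\sigma,\qquad
\eta_n^\sigma=\epsilon_n\left[e^\sigma-L_n^\sigma h\right]+\left[\frac{L_n^\sigma b_n}{\epsilon_n\kappa_n^{\,n}}-b_n^\sigma\right]. \tag{16}
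$$

Both brackets, and $b_n^\sigma$ itself, vanish outside a compact subset of $\Omega$ that does not depend on $\epsilon_n$ or $\kappa_n$. For the first bracket this follows from the choice of $h$, and for the other terms from the choice of $\Omega_n$.

The first bracket is independent of $\kappa_n$ and uniformly bounded for $\epsilon_n\le1$. At fixed $\epsilon_n$, the second is uniformly $O(1/\kappa_n)$, because $D^jb_n=e^{i\kappa_nx_1}(\kappa_n+D)^j\chi_n$. Choosing first $\epsilon_n$ small and then $\kappa_n$ large, we can thus arrange for both signs that

$$
|\eta_n^\sigma|\le\tfrac14R_{n-1}^\sigma,\qquad \|\eta_n^\sigma\|\le2^{-n},\qquad \sum_{j=1}^{n-1}|\langle b_j^\sigma,b_n^\sigma\rangle|\le2^{-n}. \tag{17}
$$

The last bound uses the Riemann-Lebesgue lemma. Equations (13) and (14) give $|b_n^\sigma|\le R_{n-1}^\sigma/2$. Hence $R_n^\sigma\ge R_{n-1}^\sigma/4$, and (12) holds at step $n$.

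Next we show that the fields converge. By (17), for $n\ge n_0\ge1$,

$$
\Bigg|\;\Big\|\sum_{j=n_0}^{n}b_j^\sigma\Big\|^2-\sum_{j=n_0}^{n}\|\chi_j\|^2\Bigg|\le2^{1-n_0}. \tag{18}
$$

Since $\|f_n^\sigma\|\le1$ and $\sum_j\|\eta_j^\sigma\|\le1$, Eq. (16) gives $\|\sum_{j=1}^nb_j^\sigma\|\le2$. Taking $n_0=1$ in (18), we find

$$
\sum_{j=1}^\infty\|\chi_j\|^2\le5. \tag{19}
$$

Taking $n_0$ large, we then see that $\sum_jb_j^\sigma$ converges in norm. So $f_n^\sigma$ converges in norm to a field $f^\sigma$. The limits satisfy $|f^\sigma|\le a_\sigma$ and $|\hat f^+|=|\hat f^-|$, and in particular they have equal powers.

It remains to show that this common power is one. Suppose that it is smaller. Then both remainders $R^\sigma=a_\sigma-|f^\sigma|$ are positive on sets of positive area. The function

$$
\mu(s)=\big\|\min\{R^+(\cdot-s),\,R^-(\cdot+s)\}\big\| \tag{20}
$$

is continuous, because translations are continuous in norm. It is not identically zero, because

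$$
\int\mu(s)^2\,d^2s=\frac14\iint\min\{R^+(y),R^-(y')\}^2\,d^2y\,d^2y'>0. \tag{21}
$$

By (a), there is a $c>0$ with $\mu(s_n)\ge c$ for infinitely many $n$. On the other hand,

$$
\big|\,\|M_n\|-\mu(s_n)\big|\le\sum_\sigma\|f_{n-1}^\sigma-f^\sigma\|\longrightarrow0. \tag{22}
$$

Equation (14) then gives $\|\chi_n\|\ge c/8$ for infinitely many $n$, contradicting (19). Therefore $\|f^\sigma\|=1=\|a_\sigma\|$. Together with $|f^\sigma|\le a_\sigma$, this forces $|f^\sigma|=a_\sigma$. We have established (7), and hence (5).

For experiments, it matters that this is an existence result within the paraxial model. The plates built above may contain arbitrarily fine structure. We have not bounded the frequencies $\kappa_n$, and we do not know whether smooth plates can be exact.

The separation between two and three plates nevertheless survives pixelation. Each $t_j$ is the limit, almost everywhere, of phase plates $t_j'$ that are constant on finitely many square pixels and equal to 1 elsewhere. Let $\psi_j$ be the field that reaches plate $j$ in the exact device. Replacing the plates one at a time, from last to first, and using unitarity, we obtain

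$$
\|u'_{\rm out}-u_{\rm out}\|\le\sum_{j=1}^3\|(t_j'-t_j)\psi_j\|, \tag{23}
$$

which tends to zero by dominated convergence. Thus, in any fixed nondegenerate layout, adding pixels brings the three-plate fidelity arbitrarily close to one. For a Gaussian input and a nontrivial finite superposition, the two-plate fidelity in such a layout has a ceiling below one. Any shortfall found when three plates are optimized in this model, as in Ref. [12], must therefore come from the aperture, the sampling or the optimizer.

We close with some consequences for quantum information. Because the input in (5) need not be Gaussian, the addition and removal of projections proposed in Ref. [4] can be carried out on any known state (1), with no post-selection and with all the power transferred to the new state. Run backward and followed by a Gaussian mode filter, the device that prepares $u$ transmits a photon in any state $\psi$ with probability exactly $|\langle u,\psi\rangle|^2$. This establishes the ideal projective filter envisaged in Ref. [12] for every admissible mode. Finally, the whole power of a Gaussian laser can in principle be placed in any of the pump profiles proposed in Ref. [4] for generating entangled quNits, with three plates in every dimension.
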